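\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\title{Deformations of certain Griffiths--Schmid manifolds which do not move the lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ol}{\overline}
\newcommand{\ra}{\rightarrow}
\newcommand{\db}{\ol{\partial}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\proofend}{\hfill$\square$\vspace{2mm}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{definition}[prop]{Definition}

\begin{document}
\maketitle

\begin{abstract}
We study the compact complex manifolds $X=\Gamma\backslash D$, where $D$ is the non-classical period domain of $PU(n,1)$ with Hodge numbers $(1,1,n-1)$, $n\geq 2$, and $\Gamma$ is a torsion-free cocompact lattice. Such a lattice is rigid even in the complexified group. Nevertheless we prove that $X$ is rigid if and only if the ball quotient of $\Gamma$ has no non-zero holomorphic quadratic differential. Thus the rigidity theorem of Calabi and Vesentini does not extend to these manifolds. The deformations are given explicitly. For $n\geq 3$ they exhaust all small deformations, and we determine which of them are isomorphic.
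\end{abstract}

\tableofcontents

\section{Introduction}

A compact complex manifold is called rigid if all its small deformations are biholomorphic to it. This is so when $H^1(\Theta)=0$, where $\Theta$ is the tangent sheaf. E.~Calabi and E.~Vesentini \cite{CV} proved this vanishing for the compact quotients of irreducible bounded symmetric domains of dimension at least two. P.~Griffiths and W.~Schmid \cite{GS} studied a wider class of locally homogeneous manifolds $\Gamma\backslash D$. Here $D$ is an open orbit, with compact isotropy, of a real semisimple group in a flag manifold $\check D$. Period domains are the basic examples. If $D$ does not fiber holomorphically or anti-holomorphically over a bounded symmetric domain, it is called non-classical, and its compact quotients are not K\"ahler \cite{CT}. See \cite{LS} for recent work on their geometry.

There is an obvious way to deform $\Gamma\backslash D$, namely to move $\Gamma$ inside $\Aut(\check D)$. The twistor spaces of real hyperbolic manifolds are deformed in this way by bending \cite{JM}. In two neighboring situations, moving the group accounts for all small deformations. This was shown by E.~Ghys \cite{Gh} for quotients of $SL(2,\mathbf C)$, and by D.~Dumas and A.~Sanders \cite{DS} for certain quotients of domains in flag manifolds by Anosov groups. One is thus led to ask {\em whether $\Gamma\backslash D$ is rigid whenever $\Gamma$ is rigid in $\Aut(\check D)$}. As far as I know, this question has been open for non-classical $D$. The purpose of this paper is to answer it in the negative, and to describe the deformations which occur.

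Let $n\geq 2$ and let $B\subset\mathbf{CP}^n$ be the unit ball. Our domain $D$ consists of the pairs $(p,\ell)$, where $\ell$ is a line meeting $B$ and $p$ is a point of $\ell$ outside the closure of $B$. For a torsion-free cocompact lattice $\Gamma\subset PU(n,1)$ we put
$$X=\Gamma\backslash D,\qquad M=\Gamma\backslash B,\qquad \cQ=H^0(M,S^2T^*M).$$
Weil's theorem \cite{We} gives $H^1(\Gamma,\mathfrak{sl}_{n+1}(\mathbf C))=0$, so $\Gamma$ is rigid in $\Aut(\check D)$.

In Section \ref{s-def} we attach a complex structure on $X$ to every $q$ in the open unit ball $\cB$ of $\cQ$, taken for the supremum norm. We obtain a holomorphic family $\{X_q\}$ with $X_0=X$ (Proposition \ref{prop-family}). The idea is to restrict $q$ to each disc $\ell\cap B$, and to deform the complementary disc of $\ell$ by the Beltrami coefficient of Ahlfors and Weill. The reflection between the two discs does not depend holomorphically on $\ell$, but the resulting structure is integrable all the same.

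In Section \ref{s-coh} we compute $H^1(X,\Theta)$. It is $\cQ$ for $n\geq 3$, and $\cQ\oplus\ol{\cQ}$ for $n=2$ (Theorem \ref{thm-h1}). In Section \ref{s-iso} we show that {\em for $n\geq 3$, the manifolds $X_q$ and $X_{q'}$ are biholomorphic if and only if an automorphism of $M$ carries $q'$ to $q$} (Theorem \ref{thm-torelli}).

Section \ref{s-con} contains the main result: {\em $X$ is rigid if and only if $\cQ=0$, and for $n\geq 3$ our family is the Kuranishi family of $X$} (Theorem \ref{thm-main}). It follows that {\em for every $n\geq 2$ there are lattices for which $X$ has arbitrarily many moduli} (Corollary \ref{cor-many}). For $n=2$ the manifold $X$ is the twistor space of $M$. As a byproduct we find that {\em a compact complex hyperbolic surface need not be infinitesimally rigid as a self-dual manifold} (Corollary \ref{cor-sd}). For $n=2$ we do not determine the whole Kuranishi space.

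Finally I indicate what is taken from earlier work. The formula on a single line is that of L.~Ahlfors and G.~Weill \cite{AW}. The reduction of cohomology from $X$ to $M$ is the Penrose transform, in the form used by N.~Hitchin \cite{Hi}. For $n=2$, H.~Carayol \cite{Ca} constructed classes in $H^1$ of line bundles on $X$ from holomorphic automorphic forms, and our Kodaira--Spencer classes are of this kind. Also for $n=2$, our family has a local counterpart in split signature: a modified Riemannian extension remains self-dual when a symmetric tensor from the base is added to it \cite{CGGV}.

\section{Defining forms of the deformed complex structures}\label{s-def}

Let $W=\mathbf C^{n+1}$ with the Hermitian form $-|w_0|^2+|w_1|^2+\cdots+|w_n|^2$, and put $G=PU(n,1)$. We identify points and lines of $\mathbf P(W)$ with subspaces of $W$. Then $B$ is the set of negative points. We normalize its invariant metric to be $|dz|^2/(1-|z|^2)^2$ on each complex geodesic. Let $\cL$ be the open set of lines meeting $B$, and
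$$D=\{(p,\ell)\mid \ell\in\cL,\ p\in\ell,\ p\text{ is positive}\}.$$
This is an open $G$-orbit, of dimension $2n-1$, in the manifold $\check D$ of all flags $p\subset\ell$. There are two equivariant maps
$$\lambda:D\ra\cL,\quad (p,\ell)\mapsto\ell,\qquad\qquad \pi:D\ra B,\quad (p,\ell)\mapsto p^{\perp}\cap\ell .$$
The map $\lambda$ is holomorphic, while $\pi$ is only smooth. Together they identify $D$ with $\mathbf P(TB)$ as a smooth manifold.

At a point $(p,\ell)$ over $x\in B$, choose a unit vector $v\in T^{1,0}_xB$ tangent to $\ell$. Let $\xi$ be the pull-back under $\pi$ of the $(1,0)$-covector $\langle\,\cdot\,,v\rangle$. We regard $q\in\cQ$ as a $\Gamma$-invariant tensor on $B$, and set
$$\|q\|=\max_{|v|=1}|q(v,v)|,\qquad \cB=\{q\in\cQ\mid \|q\|<1\}.$$

\begin{definition}{\em
For $q\in\cB$, let $\Lambda_q$ be the bundle of complex $1$-forms on $D$ spanned by the pull-backs of the $(1,0)$-forms on $\cL$ and by
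$$\ol{\xi}-q(v,v)\,\xi .$$
}\end{definition}

If $v$ is multiplied by $e^{i\alpha}$, so is the last form. Hence $\Lambda_q$ is well defined, and it is $\Gamma$-invariant.

We describe $\Lambda_q$ in coordinates. Given $\ell_0\in\cL$, use $G$ to arrange that $\ell_0=\{y=0\}$ in the affine coordinates $(z,y)\in\mathbf C\times\mathbf C^{n-1}$ of the ball. Nearby lines are $y=a+zb$, and $t=(a,b)$ is a holomorphic coordinate on $\cL$. Write
$$x=\pi(p,\ell)=(1:z:a+zb),\qquad p=(\zeta:1:\zeta a+b).$$
Then $(\zeta,t)$ is a holomorphic chart of $D$ near $\lambda^{-1}(\ell_0)$, and $z$ is a smooth function there. Since $p\neq x$, we have $1-\zeta z\neq 0$. The orthogonality of $p$ and $x$ reads
\begin{equation}\label{eqn-orth}
\zeta=\ol z+\langle \zeta a+b,\,a+zb\rangle .
\end{equation}
The restriction of $q$ to the line $t$ has the form $\varphi(z,t)\,dz^2$, where $\varphi$ is holomorphic in $(z,t)$.

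\begin{lemma}\label{lemma-local}
Throughout this chart, $\Lambda_q$ is spanned by the $dt_j$ and
$$\theta=d\zeta-(1-\zeta z)^2\,\varphi(z,t)\,dz .$$
\end{lemma}

\noindent Proof. At the points with $t=0$, equation (\ref{eqn-orth}) gives $\zeta=\ol z$ and $d\zeta=d\ol z$. There we may take $v=(1-|z|^2)\,\partial/\partial z$, so that $\xi=dz/(1-|z|^2)$. Therefore
\begin{equation}\label{eqn-leaf}
(1-|z|^2)\left(\ol\xi-q(v,v)\xi\right)=d\ol z-(1-|z|^2)^2\varphi\,dz=\theta .
\end{equation}
Every line is the center of some chart. So it remains to see that the span of the $dt_j$ and $\theta$ does not depend on the chart. By continuity we may work where $w=1/\zeta$ is finite in both charts. There $\theta$ is a non-zero multiple of
$$\omega=\frac{dw}{(w-z)^2}+\varphi\,dz .$$
Under a change of chart, the new $t$ is a holomorphic function of the old one. Also $(z,w)$ becomes $(m_t(z),m_t(w))$, where $m_t$ is a M\"obius transformation depending holomorphically on $t$. We have
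$$(m_t(w)-m_t(z))^2=m_t'(z)\,m_t'(w)\,(w-z)^2,$$
and $\varphi$ is divided by $m_t'(z)^2$. Hence, modulo the $dt_j$, the form $\omega$ is divided by $m_t'(z)$. \proofend

\begin{prop}\label{prop-family}
For $q\in\cB$, the bundle $\Lambda_q$ is the bundle of $(1,0)$-forms of an integrable complex structure $J_q$ on $D$. The structure $J_0$ is the original one. The manifolds $X_q=\Gamma\backslash(D,J_q)$ form a holomorphic family over $\cB$.
\end{prop}

\noindent Proof. The forms $dt_j$, $d\ol t_j$, $\xi$, $\ol\xi$ are a coframe. Since $|q(v,v)|<1$, it follows that $\Lambda_q$ and $\ol{\Lambda}_q$ are complementary. Thus $J_q$ is an almost complex structure. By Lemma \ref{lemma-local}, $\Lambda_0$ is spanned by the $dt_j$ and $d\zeta$.

Let $s_k$ be linear coordinates on $\cQ$. Give $D\times\cB$ the almost complex structure whose $(1,0)$-forms are spanned by the $ds_k$, the $dt_j$ and $\theta$. Now $\varphi$ is a holomorphic function of $(z,t,s)$. So, modulo the $ds_k$ and the $dt_j$,
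$$d\theta\equiv 2z(1-\zeta z)\varphi\,d\zeta\wedge dz=2z(1-\zeta z)\varphi\;\theta\wedge dz .$$
By the Newlander--Nirenberg theorem this structure is integrable. It is $\Gamma$-invariant, and the projection from $X\times\cB$ to $\cB$ is a proper holomorphic submersion. \proofend

By construction $\lambda$ is holomorphic for every $J_q$. Put $C_x=\pi^{-1}(x)$, and let $P_x\subset\cL$ be the projective space of lines through $x$. The form $\xi$ vanishes on $C_x$, and $\lambda$ maps $C_x$ diffeomorphically onto $P_x$. Hence {\em $C_x$ is a complex submanifold for every $J_q$}, and
$$C_x\simeq P_x=\mathbf P(T_xB)\simeq\mathbf{CP}^{n-1}.$$
On this projective space we write $O(-1)=\mathbf Cv$ and $R=T_xB/\mathbf Cv$.

For $J_0$ the form $\ol\xi$ has type $(1,0)$. Let $e$ be the $(1,0)$-vector tangent to the fiber of $\lambda$ with $\ol\xi(e)=1$. The $(0,1)$-vectors of $J_q$ are then the graph of
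\begin{equation}\label{eqn-mu}
\mu_q=q(v,v)\,\xi\otimes e .
\end{equation}
This is linear in $q$. So $\db\mu_q=0$, and up to sign the Kodaira--Spencer map of the family at $0$ is $q\mapsto[\mu_q]$.

\section{The cohomology of the tangent sheaf}\label{s-coh}

In this section $X$ has the complex structure $J_0$. Consider the homogeneous bundles
$$E_1=\Hom(p,\ell/p),\qquad E_2=\Hom(\ell/p,W/\ell),\qquad E_3=\Hom(p,W/\ell).$$
The first two are tangent to the fibers of $(p,\ell)\mapsto\ell$ and $(p,\ell)\mapsto p$ respectively. There is an exact sequence
\begin{equation}\label{eqn-seq}
0\ra E_1\oplus E_2\ra\Theta\ra E_3\ra 0 .
\end{equation}
We first represent the cohomology classes of each $E_i$ by tensors on $M$. These tensors can be chosen to be eigenvectors of the Casimir operator, with a known eigenvalue. We then see that, for almost all the tensor types which occur, this eigenvalue is too large to be attained.

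\subsection{Reduction to tensors on the ball quotient}

Let $\epsilon_0,\dots,\epsilon_n$ be the standard basis of $W$, with weights $e_0,\dots,e_n$. We use the standard inner product on weights, for which roots have squared length $2$. Take the base point $p=\langle\epsilon_n\rangle$, $\ell=\langle\epsilon_0,\epsilon_n\rangle$, so that $x=\langle\epsilon_0\rangle$. Let $V\subset K$ be the stabilizers in $G$ of $(p,\ell)$ and of $x$.

We order the weights as $e_1,\dots,e_{n-1},e_0,e_n$. Then the weights of $\Theta$ are positive roots. Let $\rho$ be the half sum of the positive roots, and $\rho_c$ that of the positive compact roots. The bundles $E_1,E_2,E_3$ are irreducible, with highest weights
$$\beta_1=e_0-e_n,\qquad\beta_2=e_1-e_0,\qquad\beta_3=e_1-e_n .$$
These roots have heights $1$, $n-1$ and $n$. Hence the numbers $c_i=\|\beta_i+\rho\|^2-\|\rho\|^2$ are
\begin{equation}\label{eqn-c}
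c_1=4,\qquad c_2=2n,\qquad c_3=2n+2 .
\end{equation}
On $C_x$ we have $\ell=p\oplus x$ and $T_xB=\Hom(x,x^\perp)$. So $E_1,E_2,E_3$ restrict to $O(1)$, $R$ and $R(1)$. None of these has higher cohomology.

Let $A$ be the bundle of $(0,1)$-forms which vanish on the fibers of $\pi$. Contracting $\db$ with vertical vectors makes $A$ a holomorphic bundle along each fiber. The $(0,1)$-parts of pull-backs of $1$-forms on $B$ are holomorphic along the fibers, and they span $A$. Thus $A|_{C_x}$ is a quotient of the trivial bundle with fiber
$$T^*_xB\oplus\ol{T^*_xB}\simeq T^*_xB\oplus T_xB .$$
The kernel consists of the forms of type $(1,0)$ on $D$. It is spanned by the annihilator of $v$ in the first summand, and by $\ol\xi$, which corresponds to $v$ in the second. Therefore
$$A|_{C_x}\simeq O(1)\oplus R,$$
and $\xi$ spans the first summand.

Let $\cA^0(E_i)$ and $\cA^1(E_i)$ be the spaces of smooth sections of $E_i$ and of $A\otimes E_i$ over $X$ which are holomorphic along the fibers. They are the spaces of smooth sections of the bundles on $M$ attached to the $K$-modules $H^0(C_x,E_i)$ and $H^0(C_x,A\otimes E_i)$. By the Borel--Weil theorem, the highest weights of these modules are as follows.
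\begin{equation}\label{eqn-table}
\begin{array}{c|c|l}
 & H^0(C_x,E_i) & H^0(C_x,A\otimes E_i)\\ \hline
E_1 & e_0-e_n & 2e_0-2e_n,\quad e_1-e_n\\
E_2 & e_1-e_0 & e_1-e_n,\quad 2e_1-2e_0,\quad e_1+e_2-2e_0\\
E_3 & e_1-e_n & e_1+e_0-2e_n,\quad 2e_1-e_0-e_n,\quad e_1+e_2-e_0-e_n
\end{array}
\end{equation}
The last entries of the second and third rows come from $\Lambda^2R$, and are absent if $n=2$.

Let $\Omega$ be the Casimir element. We normalize it to act by $\|\nu+\rho\|^2-\|\rho\|^2$ on the finite-dimensional module of highest weight $\nu$. It acts on $C^\infty(\Gamma\backslash G)$, and hence on sections of homogeneous bundles over $X$ and $M$. Put
$$\cA^j_0(E_i)=\{\alpha\in\cA^j(E_i)\mid\Omega\alpha=c_i\alpha\}.$$

\begin{lemma}\label{lemma-red}
We have $H^0(X,E_i)\subset\cA^0_0(E_i)$, and
$$H^1(X,E_i)\simeq\{\alpha\in\cA^1_0(E_i)\mid\db\alpha=0\}\,/\,\db\cA^0_0(E_i).$$
\end{lemma}

\noindent Proof. Let $\alpha$ be a $\db$-closed $(0,1)$-form with values in $E_i$. Since $H^1(C_x,E_i)=0$, the Green operators of the fibers give a smooth section $u$ such that $\alpha-\db u$ vanishes on the fibers. This form is closed, so it lies in $\cA^1(E_i)$. Moreover, if $\db u$ lies in $\cA^1(E_i)$, then $u\in\cA^0(E_i)$. This proves the lemma with $\cA^j$ in place of $\cA^j_0$.

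The Dolbeault complex of $E_i$ is
$$\left(C^\infty(\Gamma\backslash G)\otimes\Lambda^\bullet\mathfrak n^*\otimes E_i\right)^V,$$
where $\mathfrak n$ is the nilradical of the isotropy algebra of $\check D$. By the Casselman--Osborne lemma \cite{CO}, for any $\mathfrak g$-module $U$ the element $\Omega$ acts on $(H^j(\mathfrak n,U)\otimes E_i)^V$ by the scalar $c_i$.

The space $L^2(\Gamma\backslash G)$ is a discrete sum of irreducible unitary representations. The projections to its summands commute with $\db$ and preserve $\cA^0$ and $\cA^1$. If $\Omega\neq c_i$ on a summand, the component of a closed form in that summand is therefore exact (in degree $0$, it is zero). A smooth form is the $C^\infty$-limit of finite sums of its components, and the space of exact forms is closed because $X$ is compact. So the projection to the sum of the summands with $\Omega=c_i$ induces the identity on cohomology. Applying this projection gives the lemma. \proofend

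\subsection{Bounds for the Casimir eigenvalue}

\begin{lemma}\label{lemma-bound}
Let $\tau$ be one of the weights in (\ref{eqn-table}). Let $s$ be a non-zero section of the corresponding bundle on $M$, with $\Omega s=cs$.

\noindent (i) If $\tau$ is $e_1-e_0$, $e_0-e_n$, $e_1-e_n$, $e_1+e_2-2e_0$ or $e_1+e_2-e_0-e_n$, then $c\leq 0$.

\noindent (ii) For the remaining four weights, $c\leq 4$.

\noindent (iii) If $\tau=2e_0-2e_n$, so that $s$ is a section of $S^2T^*M$, then $c=4$ if and only if $s$ is holomorphic.
\end{lemma}

\noindent Proof. Let $S$ be the spin module of the tangent space of $B$. Parthasarathy's Dirac inequality (\cite{Pa}, \cite[Chapter II]{BW}) says that
$$c\leq\|\sigma+\rho_c\|^2-\|\rho\|^2$$
for the highest weight $\sigma$ of any irreducible summand of $\tau\otimes S$. Since $S$ is self-dual, the best bound so obtained is the same for $\tau$ and for its dual.

The weights of $S$ are $\frac12\sum_{i=1}^n\pm(e_i-e_0)$, and its irreducible summands are minuscule. Hence $\sigma$ occurs in $\tau\otimes S$ as soon as $\sigma$ is dominant and $\sigma-\tau$ is a weight of $S$.

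Let $\delta_j$ be the weight of $S$ whose first $j$ signs are positive and whose other signs are negative. Then $\delta_j+\rho_c$ is the half sum of the positive roots for the ordering in which $e_0$ is placed after $e_1,\dots,e_j$. In particular $\|\delta_j+\rho_c\|=\|\rho\|$. The weight $\delta'=\delta_1-(e_1-e_n)$ is also a weight of $S$. We make the following choices.
$$
\begin{array}{l|l|l|c}
\tau&\sigma&\sigma-\tau&\|\sigma+\rho_c\|^2-\|\rho\|^2\\ \hline
e_1-e_0&\delta_1&\delta_0&0\\
e_1-e_n&\delta_1&\delta'&0\\
e_1+e_2-2e_0&\delta_2&\delta_0&0\\
e_1+e_2-e_0-e_n&\delta_2&\delta'&0\\
2e_1-2e_0&\delta_1+e_1-e_0&\delta_0&4\\
2e_1-e_0-e_n&\delta_1+e_1-e_0&\delta'&4
\end{array}
$$
The value $4$ arises because $e_1-e_0$ is a simple root for the ordering belonging to $\delta_1$. The weights $e_0-e_n$, $2e_0-2e_n$ and $e_1+e_0-2e_n$ are dual to those in the first, fifth and sixth rows. This proves (i) and (ii).

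For (iii) put $\rho_+=\delta_n+\rho_c$. On sections over $M$ of the bundle attached to $\tau$ we have the standard identity
$$\Omega=\|\tau+\rho_+\|^2-\|\rho_+\|^2-\kappa\,\db^*\db,\qquad\kappa>0,$$
where $\db$ is now the operator of the complex manifold $M$. In our case $\tau$ is $-2$ times the root $e_n-e_0$, which is simple for $\rho_+$. So the constant term is $8-4=4$, and (iii) follows. \proofend

\subsection{The first cohomology}

\begin{thm}\label{thm-h1}
We have $H^0(X,\Theta)=0$, and the map $\cQ\ra H^1(X,\Theta)$, $q\mapsto[\mu_q]$, is injective. If $n\geq 3$ it is an isomorphism. If $n=2$, then $H^1(X,\Theta)\simeq\cQ\oplus\ol{\cQ}$.
\end{thm}

\noindent Proof. We compare (\ref{eqn-c}) and (\ref{eqn-table}) with Lemma \ref{lemma-bound}. All the $c_i$ are positive, so $\cA^0_0(E_i)=0$ by (i). Thus $H^0(X,E_i)=0$ for every $i$, and the denominators in Lemma \ref{lemma-red} vanish. Since $c_3>4$, we have $H^1(X,E_3)=0$. Then (\ref{eqn-seq}) gives $H^0(X,\Theta)=0$ and
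$$H^1(X,\Theta)\simeq H^1(X,E_1)\oplus H^1(X,E_2).$$

Let $\alpha\in\cA^1_0(E_1)$. Its component of weight $e_1-e_n$ vanishes by (i). Its other component is a section of $S^2T^*M$, and it is holomorphic by (iii). This component comes from the summand $O(1)$ of $A$, which is spanned by $\xi$. So (\ref{eqn-mu}) shows that $\cA^1_0(E_1)$ consists exactly of the forms $\mu_q$ with $q\in\cQ$. These are all closed. Hence $q\mapsto[\mu_q]$ is an isomorphism of $\cQ$ onto $H^1(X,E_1)$.

If $n\geq 3$, then $c_2>4$, and so $H^1(X,E_2)=0$. If $n=2$, the map $(p,\ell)\mapsto(\ell^\perp,p^\perp)$ induces an anti-holomorphic involution of $X$ which interchanges $E_1$ and $E_2$. In this case $H^1(X,E_2)\simeq\ol{\cQ}$. \proofend

\section{Isomorphisms between the deformed manifolds}\label{s-iso}

In this section we assume $n\geq 3$. An automorphism $g$ of $M$ lifts to an element of $G$ normalizing $\Gamma$. It therefore induces a biholomorphism $X_{g^*q}\ra X_q$. We show that there are no others.

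Let $q,q'\in\cB$. Since $D$ is simply connected, a biholomorphism $X_q\ra X_{q'}$ lifts to a biholomorphism $\Psi:(D,J_q)\ra(D,J_{q'})$. The lift is equivariant with respect to an automorphism of $\Gamma$. Put $f=\lambda\circ\Psi$.

\begin{lemma}\label{lemma-base}
There is a smooth equivariant map $\psi:B\ra B$ such that $f$ maps $C_x$ isomorphically onto $P_{\psi(x)}$ for every $x$.
\end{lemma}

\noindent Proof. The group $H_2(D,\mathbf Z)$ is generated by a line in $C_x$. The Pl\"ucker bundle has degree one on the image of this line under $\lambda$. As $\Psi$ acts on $H_2$ by $\pm1$ and $f$ is holomorphic, the pull-back of the Pl\"ucker bundle under $f|_{C_x}$ is $O(1)$. So $f$ embeds $C_x$ as a linear subspace of dimension $n-1$ in the Grassmannian.

Such a subspace consists either of all the lines through a point, or, when $n=3$, of all the lines in a plane. Every plane contains a line which misses $B$. Also every point not in $B$ lies on a line which misses $B$. Since $f(C_x)\subset\cL$, we conclude that $f(C_x)=P_{\psi(x)}$ for a unique point $\psi(x)\in B$. This point is the intersection of any two distinct lines of $f(C_x)$, so it depends smoothly on $x$. Uniqueness gives the equivariance. \proofend

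\begin{lemma}\label{lemma-hol}
The map $\psi$ is an element of $G$ normalizing $\Gamma$, and $f(p,\ell)=\psi(\ell)$.
\end{lemma}

\noindent Proof. Fix $x$, and let $m:P_x\ra P_{\psi(x)}$ be the isomorphism induced by $f$. The normal bundle of $P_x$ in $\cL$ is $R$. When $x$ moves in a direction $u\in T_xB$, the normal displacement of $P_x$ is the section $u \bmod v$ of $R$. This gives a complex linear isomorphism $T_xB\simeq H^0(R)$. We write $R'$ for the corresponding bundle on $P_{\psi(x)}$.

Let $N$ be the normal bundle of $C_x$ in $(D,J_q)$. The differential of $\lambda$ gives an exact sequence
$$0\ra F\ra N\ra R\ra 0,$$
where $F$ is the tangent bundle of the fibers of $\lambda$. The degree of $F$ is constant in $q$, so $F\simeq O(1)$ as for $q=0$.

The differential of $f$ gives a holomorphic map $N\ra m^*R'\simeq R$. Because $n\geq 3$, we have $H^0(\mathbf{CP}^{n-1},R(-1))=0$. So this map kills $F$, and it induces a holomorphic map $\beta:R\ra m^*R'$. We apply it to the normal displacement of $C_x$ in the direction $u$. By Lemma \ref{lemma-base},
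\begin{equation}\label{eqn-beta}
\beta(u\bmod v)=d\psi(u)\bmod m([v]) .
\end{equation}
Thus $d\psi$ is the map induced by $\beta$ on global sections, and it is complex linear.

Hence $\psi$ descends to a holomorphic, and so harmonic, self-map of $M$ inducing an automorphism of $\pi_1(M)$. By Mostow rigidity this map is homotopic to an isometry. By the uniqueness of harmonic maps in negative curvature \cite{Ha}, it is that isometry. So $\psi\in G$. Finally, taking $u=v$ in (\ref{eqn-beta}) shows that $m([v])=[d\psi(v)]$. This is the last claim. \proofend

We now need the theorem of Ahlfors and Weill \cite{AW}, which we use in the following form. Let $\varphi$ be holomorphic on the unit disc $\Delta$, with $\sup\,(1-|z|^2)^2|\varphi|<1$. Then a function with Schwarzian derivative $2\varphi$ is univalent on $\Delta$, and it extends to a quasiconformal homeomorphism $\Phi$ of the sphere. If the exterior of $\Delta$ is parametrized by $w=1/\ol z$ with $z\in\Delta$, then $d\Phi$ is proportional there to
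$$d\ol z-(1-|z|^2)^2\varphi(z)\,dz .$$
By (\ref{eqn-leaf}), this says that $\Phi$ is holomorphic on the fiber of $\lambda$ for the structure $J_q$.

\begin{thm}\label{thm-torelli}
Suppose $n\geq 3$ and $q,q'\in\cB$. Then every biholomorphism $X_q\ra X_{q'}$ is induced by an automorphism $g$ of $M$ with $g^*q'=q$.
\end{thm}

\noindent Proof. By Lemma \ref{lemma-hol} we may replace $\Psi$ by $\psi^{-1}\circ\Psi$ and $q'$ by $\psi^*q'$. Then $\Psi$ commutes with $\Gamma$ and preserves each fiber of $\lambda$. We have to show that $q=q'$ and that $\Psi$ is the identity.

Fix $\ell\in\cL$, and identify $\ell\cap B$ with $\Delta$. Let $\varphi\,dz^2$ and $\varphi'dz^2$ be the restrictions of $q$ and $q'$, and let $\Phi$ and $\Phi'$ be the corresponding Ahlfors--Weill maps. The map $\Psi$ restricts to a diffeomorphism $h$ of $\lambda^{-1}(\ell)$, which is the exterior of $\Delta$.

Since $X$ is compact, $h$ is bi-Lipschitz for the hyperbolic metric and moves points by a bounded distance. So $h$, extended by the identity on the closure of $\Delta$, is a quasiconformal homeomorphism of the sphere. The composition $\Phi'\circ h\circ\Phi^{-1}$ is quasiconformal, and it is conformal off the quasicircle $\Phi(\partial\Delta)$. Therefore it is a M\"obius transformation.

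Taking Schwarzian derivatives on $\Delta$ gives $\varphi=\varphi'$. We may then choose $\Phi'=\Phi$. The M\"obius transformation is now the identity on $\Phi(\Delta)$, so $h$ is the identity. As $\ell$ is arbitrary, the theorem follows. \proofend

\section{Consequences}\label{s-con}

We can now state the main result.

\begin{thm}\label{thm-main}
Let $n\geq 2$, and let $\Gamma\subset PU(n,1)$ be a torsion-free cocompact lattice.

\noindent (i) The manifold $X=\Gamma\backslash D$ is rigid if and only if $H^0(M,S^2T^*M)=0$.

\noindent (ii) The family $\{X_q\}_{q\in\cB}$ has injective Kodaira--Spencer map at $0$. No non-zero direction in it comes from a deformation of $\Gamma$ in $\Aut(\check D)$.

\noindent (iii) If $n\geq 3$, the germ of this family at $0$ is the Kuranishi family of $X$. In particular the Kuranishi space is smooth, of dimension $h^0(M,S^2T^*M)$. The isomorphism classes of the $X_q$ correspond bijectively to the points of $\cB/\Aut(M)$.
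\end{thm}

\noindent Proof. The injectivity in (ii) is part of Theorem \ref{thm-h1}. The identity component of $\Aut(\check D)$ is $PGL(n+1,\mathbf C)$. So the Kodaira--Spencer class of a deformation of $\Gamma$ lies in the image of
$$H^1(\Gamma,\mathfrak{sl}_{n+1}(\mathbf C))=H^1(\Gamma,\mathfrak{su}(n,1))\otimes\mathbf C,$$
which is zero by \cite{We}. This proves (ii).

If $\cQ=0$, then $H^1(X,\Theta)=0$ by Theorem \ref{thm-h1}, and $X$ is rigid. Conversely, suppose that $X$ is rigid. A holomorphic family of compact manifolds whose fibers are all isomorphic is locally trivial \cite{FG}. So our Kodaira--Spencer map vanishes, and (ii) gives $\cQ=0$. This proves (i).

For $n\geq 3$ the Kodaira--Spencer map at $0$ is bijective, so the family is complete at $0$ by \cite{KS}. It is therefore the Kuranishi family. The last claim of (iii) is Theorem \ref{thm-torelli}. \proofend

\begin{cor}\label{cor-many}
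For every $n\geq 2$ and every $k$, there is a lattice $\Gamma$ as above such that $X$ has a holomorphic deformation over a smooth base of dimension at least $k$, with injective Kodaira--Spencer map.
\end{cor}

\noindent Proof. Cocompact arithmetic lattices defined by Hermitian forms over CM fields have torsion-free subgroups of finite index with arbitrarily large first Betti number (\cite{Ka}, \cite[Chapter VIII]{BW}). Multiplication by a fixed non-zero holomorphic $1$-form embeds $H^0(M,T^*M)$ in $\cQ$. So $\dim\cQ\geq b_1(M)/2$. \proofend

The construction also applies to the domains lying over $D$. Let $D'$ be the set of flags $p\subset\ell\subset W_1\subset\cdots\subset W_r$ of a fixed type, with $(p,\ell)\in D$. Since $\ell^\perp$ is positive definite, $D'$ is again an open $G$-orbit with compact isotropy. For complete flags it is the quotient of $G$ by a maximal torus.

\begin{prop}
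If $\cQ\neq0$, then $X'=\Gamma\backslash D'$ is not rigid.
\end{prop}

\noindent Proof. The domain $D'$ is the pull-back under $\lambda$ of a holomorphic flag bundle over $\cL$, and $\lambda$ is holomorphic for every $J_q$. So we obtain a holomorphic family of flag bundles $\varpi:X'_q\ra X_q$. Consider the map
$$H^1(X',\Theta_{X'})\ra H^1(X',\varpi^*\Theta_X)=H^1(X,\Theta_X).$$
It sends the Kodaira--Spencer classes of this family to those of $\{X_q\}$. Hence the Kodaira--Spencer map of $\{X'_q\}$ is injective, and we conclude by \cite{FG} as before. \proofend

Finally suppose $n=2$. The complex hyperbolic metric on $M$ is self-dual for the complex orientation. Its twistor space is $X$, and the real structure is the involution used in the proof of Theorem \ref{thm-h1}. The space of infinitesimal self-dual deformations of the conformal structure, modulo diffeomorphisms, has $H^1(X,\Theta)$ as its complexification \cite{DF}. So Theorem \ref{thm-h1} gives the following.

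\begin{cor}\label{cor-sd}
For a compact complex hyperbolic surface $M$, the space of infinitesimal deformations of the self-dual conformal structure has real dimension $2h^0(M,S^2T^*M)$. In particular it is non-zero whenever $b_1(M)>0$.
\end{cor}

For $n=2$, our family and its conjugate under the real structure give two smooth subspaces of the Kuranishi space. Their tangent spaces are $\cQ\oplus 0$ and $0\oplus\ol{\cQ}$. The real directions lie in neither of them, and we do not decide whether they are tangent to actual families of self-dual metrics.

\end{document}
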